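\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\wh}{\mathfrak{w}}
\newcommand{\co}{\mathfrak{c}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

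\title[Equilibrium states for general subsystems]{Equilibrium states and large deviations for general subsystems of expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and X.~Shi proved that a strongly primitive subsystem of an expanding Thurston map, taken with respect to an invariant Jordan curve, has a unique equilibrium state for each H\"older continuous potential. We describe all equilibrium states of \emph{every} subsystem whose curve is invariant under \emph{some iterate} of the map. There are finitely many ergodic ones, and there is only one if the subsystem is topologically transitive. We prove equidistribution and level-2 large deviation principles with periodic critical points allowed, and we compute the term that these points add to the rate function. For the whole sphere, this shows that the upper semi-continuous regularization of the entropy is $h_\mu(f)+\int\log\deg_f\dd\mu$. The hypothesis on the curve cannot be dropped: some Latt\`es map has a strongly primitive, topologically mixing subsystem with uncountably many ergodic measures of maximal entropy.
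\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expanding Thurston maps are topological models of the postcritically-finite rational maps whose Julia set is the whole sphere. Their theory was developed by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}, guided by the analogy with Cannon's conjecture that Sullivan's dictionary provides. Unlike their rational prototypes, these maps may have periodic critical points.

A Jordan curve $\CC$ through the postcritical points of such a map $f$ cuts the sphere into tiles at all scales. Keeping only some of the tiles of the first level gives a \emph{subsystem}. Z.~Li, X.~Shi, and Y.~Zhang \cite{LSZ23} introduced this notion as a counterpart of a subgroup of a Kleinian group. The resulting invariant sets include Sierpi\'nski carpets and gaskets.

For the map $f$ itself, Z.~Li \cite{Li18} proved that each H\"older continuous potential has a unique equilibrium state. T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ21} extended this to a wider class of branched coverings by symbolic coding. Level-2 large deviation principles for $f$ were obtained in \cite{Li15} when no critical point is periodic, and by Z.~Li and X.~Shi \cite{LS24b} in general. The latter paper shows that a periodic critical point destroys the upper semi-continuity of the entropy, and it estimates the defect. Its rate function is defined by a regularization.

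For subsystems, the results known to us assume that $f(\CC)\subseteq\CC$. Under this assumption, equilibrium states exist for strongly irreducible subsystems \cite{LSZ23}. For strongly primitive subsystems, Z.~Li and X.~Shi \cite[Theorem~1.1]{LS24a} proved uniqueness, exactness, and equidistribution of preimages. They deduced large deviation principles when, in addition, no critical point is periodic \cite[Theorem~1.2]{LS24a}.

Here we remove the hypotheses on the subsystem and on the critical points, and we weaken the hypothesis on the curve to invariance under an iterate. The last point matters because $f$ need not have an invariant curve, while every sufficiently high iterate has one \cite[Example~15.11 and Theorem~15.1]{BM17}. We also show that uniqueness, and even finiteness, fails for arbitrary curves.

\subsection{Main results}

Let $f\colon S^2\to S^2$ be an expanding Thurston map and $\CC\supseteq\post f$ a Jordan curve. We call $\CC$ \emph{periodic} if $f^N(\CC)\subseteq\CC$ for some $N\in\N$, and \emph{invariant} if this holds with $N=1$. A \emph{subsystem} is a restriction $F=f|_{\dom F}$, where $\dom F$ is a non-empty union of $1$-tiles. For $n\in\N$, let $\XX^n$ be the set of $n$-tiles $X$ with $f^j(X)\subseteq\dom F$ for $0\le j<n$. The \emph{tile maximal invariant set} is
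\[
\Omega=\bigcap_{n\in\N}\bigcup\XX^n .
\]
It is compact, and $f(\Omega)\subseteq\Omega$. A non-empty compact set is \emph{transitive} if it is the $\omega$-limit set of one of its own points; equivalently, it is forward invariant and $f$ is topologically transitive on it. A \emph{basic set} of $F$ is a maximal transitive subset of $\Omega$.

H\"older continuity always refers to a visual metric. For a postcritically-finite rational map without periodic critical points, the chordal metric gives the same class of functions (see \cite[Section~3.2]{LS24a}).

\begin{theorem}\label{thm:main}
Let $f$ be an expanding Thurston map, $\CC\supseteq\post f$ a periodic Jordan curve, $F$ any subsystem with $\Omega\ne\emptyset$, and $\phi\colon S^2\to\R$ H\"older continuous.
\begin{enumerate}
\item $F$ has finitely many basic sets $K_1,\dots,K_k$, and each ergodic measure of $F|_\Omega$ is carried by one of them.
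\item For each basic set $K$ there is a unique equilibrium state $\mu_{K,\phi}$ for $f|_K$ and $\phi$. It is ergodic, forward quasi-invariant, and has support $K$. It is non-atomic unless $K$ is a periodic orbit.
\item The equilibrium states for $F|_\Omega$ and $\phi$ are the convex combinations of those $\mu_{K_i,\phi}$ for which $P(f|_{K_i},\phi)$ is largest. For some H\"older continuous potential all $k$ of them occur. Thus uniqueness holds for all H\"older continuous potentials if and only if $k=1$, and in particular it holds if $F|_\Omega$ is topologically transitive.
\item The measure $\mu_{K,\phi}$ is mixing if and only if $f|_K$ is topologically mixing. In that case it is exact, its natural extension is Bernoulli, and correlations of H\"older continuous functions decay exponentially.
\item If $\CC$ is invariant, then $k\le2$. If in addition $F$ is irreducible (resp.\ primitive), then $F|_\Omega$ is topologically transitive (resp.\ topologically mixing).
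\end{enumerate}
\end{theorem}

A \emph{critical cycle} is a periodic orbit that contains a critical point. For a basic set $K$, let $\overline h_K$ be the least upper semi-continuous majorant of $\mu\mapsto h_\mu(f)$ on the space $\MM(K,f)$ of invariant Borel probability measures on $K$. The next theorem computes it. The local degree matrix $\Deg$ is recalled in Subsection~\ref{sub:subsystems}.

\begin{theorem}\label{thm:entropy}
In the setting of Theorem~\ref{thm:main}, let $K$ be an infinite basic set. There are numbers $\lambda(O)$, indexed by the critical cycles $O\subseteq K$, such that
\begin{equation}\label{eq:hbar}
\overline h_K(\mu)=h_\mu(f)+\sum_O\lambda(O)\,\mu(O)\qquad\text{for all }\mu\in\MM(K,f).
\end{equation}
If $p\in O$ has period $\ell$, then $0\le\lambda(O)\le\frac1\ell\log\deg_{f^\ell}(p)$. If $\CC$ is invariant and $F$ is irreducible, then $e^{\ell\lambda(O)}$ is the spectral radius of the $2\times2$ matrix $\Deg_{F^\ell}(p)$. Moreover, for every expanding Thurston map,
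\begin{equation}\label{eq:hbarsphere}
\overline h_{S^2}(\mu)=h_\mu(f)+\int\log\deg_f\dd\mu\qquad\text{for all }\mu\in\MM(S^2,f).
\end{equation}
\end{theorem}

In particular, the entropy map of $f|_K$ is upper semi-continuous exactly when all $\lambda(O)$ vanish. Formula \eqref{eq:hbarsphere} makes the rate function of \cite{LS24b} explicit.

Write $V_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$ and $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$.

\begin{theorem}\label{thm:ldp}
In the setting of Theorem~\ref{thm:main}, let $K$ be a basic set. Let $\{m_n\}$ be one of the following sequences of measures, normalized to have mass $1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textbf{Birkhoff averages.} The constant sequence $\mu_{K,\phi}$.
\item \textbf{Iterated preimages.} $\sum_{y\in K,\,f^n(y)=x_n}e^{S_n\phi(y)}\delta_y$, for arbitrary points $x_n\in K$.
\item \textbf{Periodic points.} $\sum_{y\in K,\,f^n(y)=y}e^{S_n\phi(y)}\delta_y$. Here $n$ runs over all large integers if $f|_K$ is topologically mixing, and otherwise over the large multiples of an integer $q$ depending on $K$.
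\item \textbf{Preimages counted by degree,} when $\CC$ is invariant and $F$ is irreducible, so that $K=\Omega$: $\sum_{y\in F^{-n}(x_n)}\deg_{\co_n}(F^n,y)\,e^{S_n\phi(y)}\delta_y$, for arbitrary colors $\co_n$ and points $x_n\in X^0_{\co_n}$.
\end{enumerate}
Then the measures $(V_n)_*m_n$ satisfy a large deviation principle on $\PP(S^2)$ with rate function
\[
I(\mu)=\begin{cases}P(f|_K,\phi)-\overline h_K(\mu)-\int\phi\dd\mu&\text{if }\mu\in\MM(K,f),\\+\infty&\text{otherwise.}\end{cases}
\]
The only zero of $I$ is $\mu_{K,\phi}$. Consequently $(V_n)_*m_n\to\delta_{\mu_{K,\phi}}$ and $\int V_n\dd m_n\to\mu_{K,\phi}$ in the weak$^*$ topology.
\end{theorem}

If $\CC$ is invariant and $F$ is strongly primitive, then $F|_\Omega$ is topologically mixing and $\Omega$ meets the interiors of both $0$-tiles, so $\Omega$ is infinite. Hence Theorems~\ref{thm:main}--\ref{thm:ldp} contain Theorem~1.1 of \cite{LS24a} and the large deviation principles of its Theorem~1.2.

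Our last result shows that strong primitivity cannot replace topological transitivity for periodic curves, and that the two together do not suffice for arbitrary curves.

\begin{theorem}\label{thm:counter}
Each of the following occurs for some Latt\`es map $f$, some Jordan curve $\CC\supseteq\post f$, and some strongly primitive subsystem $F$.
\begin{enumerate}
\item $f^2(\CC)\subseteq\CC$, and $F|_\Omega$ has exactly two ergodic measures of maximal entropy.
\item $F|_\Omega$ is topologically mixing, has positive entropy, and has uncountably many ergodic measures of maximal entropy.
\end{enumerate}
\end{theorem}

\subsection{Strategy and organization of the paper}

We replace the split Ruelle operators of \cite{LSZ23,LS24a} by symbolic dynamics. The plan of lifting to a shift and checking that the equilibrium state loses no entropy is the one used for the whole map in \cite{DPTUZ21}, and also in \cite{LS24b}. For an invariant curve the tiles give a coding at once, as in \cite{LZ18}.

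For a periodic curve this is no longer so. Tiles whose levels differ modulo $N$ are not nested, and the definition of $\Omega$ involves all levels. Our main technical result is that the sets $f^n(X\cap\Omega)$, with $X$ an $n$-tile and $n$ arbitrary, nevertheless form a finite family. This is the analog of the characterization of sofic shifts by follower sets \cite{We73}. The delicate point is to exclude unbounded spiralling of one tile against another around a periodic critical point.

The fibers of the resulting coding are controlled by local degrees, so the formula of F.~Ledrappier and P.~Walters \cite{LW77} locates all loss of entropy on the critical cycles. Convex duality then gives Theorem~\ref{thm:entropy}. For Theorem~\ref{thm:ldp} we use the abstract form of Y.~Kifer's theorem \cite{Ki90}, which needs no semi-continuity of the entropy.

Sections~\ref{sec:notation}--\ref{sec:assumptions} fix notation, quoted results, and standing hypotheses. The coding is built in Section~\ref{sec:coding}. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:uniqueness} and~\ref{sec:ergodic}, Theorems~\ref{thm:entropy} and~\ref{thm:ldp} in Section~\ref{sec:ldp}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

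\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a compact metric space $X$, the space $\PP(X)$ of Borel probability measures carries the weak$^*$ topology, and $\langle\mu,\psi\rangle=\int\psi\dd\mu$. Measures on a closed subset of $S^2$ are also regarded as measures on $S^2$, and restrictions of potentials are not indicated. The letter $C$ denotes positive constants that may change from line to line. They never depend on the time $n$ or on the words, tiles, and points under consideration. We write $A\asymp B$ for $C^{-1}B\le A\le CB$.

\section{Preliminaries}

\subsection{Thermodynamic formalism}

Let $T$ be a continuous map of finite entropy on a compact metric space $X$, and let $\psi\in C(X)$. The pressure $P(T,\psi)$ is the supremum of $h_\mu(T)+\langle\mu,\psi\rangle$ over invariant, or equivalently ergodic, probability measures. It is $1$-Lipschitz in $\psi$. A maximizing measure is an \emph{equilibrium state}, and almost all its ergodic components are equilibrium states too \cite[Chapter~9]{Wa82}. An invariant measure $\mu$ is \emph{forward quasi-invariant} if $T$ maps null sets to null sets. It is \emph{exact} if $\bigcap_nT^{-n}\mathcal B$ is trivial, where $\mathcal B$ is the Borel $\sigma$-algebra. Exactness gives $\mu(T^n(A))\to1$ whenever $\mu(A)>0$ and the images are measurable.

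The \emph{edge shift} $(\Sigma,\sigma)$ of a finite directed graph is the space of one-sided infinite paths with the left shift. We let $\WW_n$ be the set of \emph{words} of length $n$, that is, initial segments of elements of $\Sigma$, and $[u]$ the cylinder of a word $u$. We call $\Sigma$ \emph{irreducible} if the graph is strongly connected and has an edge. Its \emph{period} $q$ is then the greatest common divisor of the lengths of closed paths. In this case $\Sigma$ splits, according to the initial vertex, into cyclically permuted classes $\Sigma^{(0)},\dots,\Sigma^{(q-1)}$ on which $\sigma^q$ is topologically mixing. All paths between two given vertices have the same length modulo $q$, and every large multiple of $q$ is the length of a closed path at each vertex.

The following is classical. See \cite[Chapter~1]{Bo75} and \cite[Chapter~5]{PU10}, applied to $\sigma^q$.

\begin{theorem}\label{thm:bowen}
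Let $\Sigma$ be irreducible with period $q$ and let $\Phi\colon\Sigma\to\R$ be H\"older continuous. Then $\Phi$ has a unique equilibrium state $\nu$. It is ergodic, and $\nu[u]\asymp\exp(S_n\Phi(\omega)-nP(\sigma,\Phi))$ for $u\in\WW_n$ and $\omega\in[u]$. For each $j$, the measure $\nu^{(j)}=q\,\nu|_{\Sigma^{(j)}}$ is exact for $\sigma^q$ and has a Bernoulli natural extension, and correlations of H\"older continuous functions under $\sigma^q$ decay exponentially.
\end{theorem}

We need the next result only for edge shifts.

\begin{theorem}[F.~Ledrappier \& P.~Walters \cite{LW77}]\label{thm:LW}
Let $\pi\colon\Sigma\to X$ be a continuous surjection with $\pi\circ\sigma=T\circ\pi$. Put
\[
M_n(x)=\card\{u\in\WW_n:x\in\pi[u]\},\qquad\chi(x)=\limsup_{n\to\infty}\tfrac1n\log M_n(x),
\]
so that $\chi(x)$ is the topological entropy of $\pi^{-1}(x)$. Then for each $\mu\in\MM(X,T)$,
\[
\sup\{h_\nu(\sigma):\nu\in\MM(\Sigma,\sigma),\ \pi_*\nu=\mu\}=h_\mu(T)+\int\chi\dd\mu .
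\]
\end{theorem}

Probability measures $\xi_n$ on $\PP(X)$ satisfy a \emph{large deviation principle} with a lower semi-continuous rate function $I$ if $\liminf\frac1n\log\xi_n(\mathcal G)\ge-\inf_{\mathcal G}I$ for open sets $\mathcal G$ and $\limsup\frac1n\log\xi_n(\mathcal K)\le-\inf_{\mathcal K}I$ for closed sets $\mathcal K$. The index $n$ may run over any infinite subset of $\N$.

\begin{theorem}[Y.~Kifer {\cite[Theorem~2.1]{Ki90}}; see also {\cite[Section~3]{CRL11}}]\label{thm:kifer}
Suppose that the limit $Q(\psi)=\lim\frac1n\log\int e^{n\langle\mu,\psi\rangle}\dd\xi_n(\mu)$ exists for each $\psi\in C(X)$, and put $I(\mu)=\sup_\psi(\langle\mu,\psi\rangle-Q(\psi))$. Suppose that for each $\psi$ in a dense linear subspace of $C(X)$, exactly one $\mu\in\PP(X)$ satisfies $Q(\psi)=\langle\mu,\psi\rangle-I(\mu)$. Then $\{\xi_n\}$ satisfies a large deviation principle with rate function $I$.
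\end{theorem}

\subsection{Thurston maps}

A \emph{Thurston map} is a branched covering $f\colon S^2\to S^2$ of degree at least $2$ for which the union $\post f$ of the forward orbits of the critical values is finite. This set is forward invariant and contains the critical values of all iterates. We write $\deg_f(x)$ for the local degree.

Given a Jordan curve $\CC\supseteq\post f$, the \emph{$n$-tiles} are the closures of the components of $S^2\setminus f^{-n}(\CC)$. They are closed Jordan regions with disjoint interiors, and these interiors miss $\post f$. A tile is always considered together with its level $n$. The two $0$-tiles are denoted by $X^0_\bl$ and $X^0_\wh$, and an $n$-tile $X$ has \emph{color} $\co\in\{\bl,\wh\}$ if $f^n(X)=X^0_\co$. The map is \emph{expanding} if the diameters of the $n$-tiles tend to $0$ uniformly. In that case $\card(\post f)\ge3$, and every non-empty open set is mapped onto $S^2$ by some iterate \cite[Chapter~6]{BM17}.

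Let $f$ be expanding and let $d$ be a visual metric with expansion factor $\Lambda>1$. We use the following facts from \cite[Chapters~5 and~8]{BM17}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $f^n$ maps each $(n+m)$-tile homeomorphically onto an $m$-tile. Conversely, any set that $f^n$ maps homeomorphically onto an $m$-tile is an $(n+m)$-tile. The preimage under $f^n$ of an $m$-tile is a union of $(n+m)$-tiles.
\item\label{T2} A point $x$ lies in at most $2\deg_{f^n}(x)$ tiles of level $n$.
\item\label{T3} Each $n$-tile has diameter at most $C\Lambda^{-n}$. Hence, for H\"older continuous $\psi$, the oscillation of $S_n\psi$ on any tile of level at least $n$ is at most $C$.
\end{enumerate}
If $f^N(\CC)\subseteq\CC$, two more facts hold. The first follows from $f^{-n}(\CC)\subseteq f^{-n-N}(\CC)$, and the second is part of \cite[Lemma~3.13]{Li18}.
\begin{enumerate}[label=(T\arabic*),start=4]
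\item\label{T4} Each $(n+N)$-tile lies in a unique $n$-tile, and each $n$-tile is the union of the $(n+N)$-tiles that it contains.
\item\label{T5} If $x$ and $y$ lie in one tile of level at least $n$, then $d(x,y)\le C\Lambda^{-n}d(f^n(x),f^n(y))$.
\end{enumerate}

\subsection{Subsystems of expanding Thurston maps}\label{sub:subsystems}

The following terminology is from \cite{LSZ23}. The members of $\XX^n$ are the \emph{$n$-tiles of $F$}. The subsystem $F$ is \emph{irreducible} if for all colors $\co,\co'$ there is $n\in\N$ such that some $n$-tile of $F$ of color $\co$ lies in $X^0_{\co'}$. It is \emph{primitive} if this holds for all large $n$. The word \emph{strongly} is added if the tiles can be found in the interior of $X^0_{\co'}$.

The number of $n$-tiles of $F$ of color $\co$ that contain $x$ is $\deg_\co(F^n,x)$. The number of those that also lie in $X^0_{\co'}$ is the $(\co',\co)$ entry of the \emph{local degree matrix} $\Deg_{F^n}(x)$.

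\section{The Assumptions}\label{sec:assumptions}

The following hypotheses are in force in Sections~\ref{sec:coding}--\ref{sec:ldp}.
\begin{enumerate}[label=(\arabic*)]
\item $f$ is an expanding Thurston map, and $d$ is a visual metric with expansion factor $\Lambda$.
\item $\CC\supseteq\post f$ is a Jordan curve, and $N\in\N$ satisfies $f^N(\CC)\subseteq\CC$.
\item $F$ is a subsystem of $f$ with respect to $\CC$, and $\Omega\ne\emptyset$.
\item $\phi\colon S^2\to\R$ is H\"older continuous.
\end{enumerate}

\section{Symbolic dynamics for subsystems}\label{sec:coding}

\subsection{Intersections of tiles}

We first show that, up to the dynamics, tiles of nearby levels meet in only finitely many ways.

Fix $p\in\post f$, and identify $S^2$ with $\widehat{\mathbb C}$ by a homeomorphism so that $p=0$ and $\infty\in\post f$. Let $\mathcal T_p$ be the finite set of tiles of level at most $N$ that contain $p$. For $T\in\mathcal T_p$, the set $T\setminus\{0,\infty\}$ is a closed disk with one or two boundary points removed. So it carries a continuous branch $\theta_T$ of $\frac1{2\pi}\arg z$. For $T,T'\in\mathcal T_p$, put
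\[
\tau_{T,T'}=\theta_T-\theta_{T'}\colon(T\cap T')\setminus\{0,\infty\}\to\Z .
\]

\begin{lemma}\label{lem:spiral}
If $p$ lies on a critical cycle, then each $\tau_{T,T'}$ is bounded near $p$.
\end{lemma}

\begin{proof}
Let $m$ be a common multiple of $N$ and the period of $p$. Put $g=f^m$ and $\delta=\deg_g(p)\ge2$. Let $B=\{|z|<\varepsilon\}$, where $\varepsilon\in(0,1)$ is so small that $0<|g|\le1$ on $B\setminus\{p\}$ and every $m$-tile meeting $B$ contains $p$.

Let $A$ be the set of points whose forward $g$-orbit stays in $B$. We claim that every $jm$-tile $Z$ meeting $A$ contains $p$. This is clear for $j=1$. For $j\ge2$, the tile $Z$ lies in an $m$-tile $Z_1$, which contains $p$, and $p\in g(Z)$ by induction. Since $g$ is injective on $Z_1$ and fixes $p$, we get $p\in Z$. By expansion, $A=\{p\}$. This remains true if $\varepsilon$ is decreased.

Let $T\in\mathcal T_p$ have level $r$, and let $S\subseteq T$ be an $(r+m)$-tile containing $p$. Then $g(S)\in\mathcal T_p$. On a small punctured disk about $p$, the function $g(z)/z^\delta$ has winding number zero, so it has a continuous argument $2\pi\eta(z)$. The function
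\begin{equation}\label{eq:const}
\theta_{g(S)}\circ g-\delta\,\theta_T-\eta
\end{equation}
is continuous and integer-valued on a connected punctured neighborhood of $p$ in $S$, and hence constant there. There are finitely many pairs $(T,S)$. By \ref{T4} we can decrease $\varepsilon$ so that each $T\cap B$ is covered by the tiles $S$ above, and each function \eqref{eq:const} is constant on $(S\cap B)\setminus\{p\}$.

For $y\ne0,\infty$, let $\kappa(y)$ be the maximum of $|\tau_{T,T'}(y)|$ over $T,T'\in\mathcal T_p$ containing $y$, or $0$ if there are none. Subtracting two functions of the form \eqref{eq:const} eliminates $\eta$ and gives a constant $C_1$ with
\[
\delta\,\kappa(y)\le\kappa(g(y))+C_1\qquad\text{for }y\in B\setminus\{p\}.
\]
By compactness, $\kappa\le C_2$ on $\{\varepsilon\le|z|\le1\}$ for some $C_2\ge C_1$. The orbit of each $y\in B\setminus\{p\}$ lands in this annulus when it first leaves $B$. Going backwards along the orbit and using $\delta\ge2$, we obtain $\kappa(y)\le C_2$.
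\end{proof}

\begin{lemma}\label{lem:finite}
Let $\mathcal F$ be the family of all sets $f^n(Y\cap Y')$, where $n\in\N_0$ and $Y,Y'$ are tiles with levels in $[n,n+N]$. Then $\mathcal F$ is finite.
\end{lemma}

\begin{proof}
The tiles $T=f^n(Y)$ and $T'=f^n(Y')$ have level at most $N$, so we may regard them as fixed. With $\zeta=(f^n|_Y)^{-1}$ and $\zeta'=(f^n|_{Y'})^{-1}$, the set in question is
\[
E=\{y\in T\cap T':\zeta(y)=\zeta'(y)\}.
\]
By compactness, it suffices to find for each $x\in T\cap T'$ a neighborhood in $T\cap T'$, independent of $n,Y,Y'$, on which $E$ has finitely many possible traces.

Choose a small open disk $U\ni x$ with $U\cap\post f\subseteq\{x\}$. If $x\in\post f$, take it round in the coordinate chosen above for $p=x$. Choose neighborhoods $W\subseteq T\cap U$ and $W'\subseteq T'\cap U$ of $x$ in $T$ and $T'$ that are path connected and remain so when $x$ is removed. Each component of $f^{-n}(U)$ contains exactly one preimage $v$ of $x$. With $v$ removed, it is a connected covering of $U\setminus\{x\}$ of degree $\deg_{f^n}(v)$.

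If $\zeta(x)\ne\zeta'(x)$, then $\zeta(W)$ and $\zeta'(W')$ lie in different components, and $E\cap W\cap W'=\emptyset$. Suppose that $\zeta(x)=\zeta'(x)=v$, and put $D=\deg_{f^n}(v)$. If $x\notin\post f$, then $D=1$ and $W\cap W'\subseteq E$.

Now let $x=p\in\post f$ and $W^*=(W\cap W')\setminus\{p\}$. Take $y\in E\cap W^*$ and $y'\in W^*$. Join $y$ to $y'$ by a path in $W\setminus\{p\}$ and by a path in $W'\setminus\{p\}$. The loop formed by these paths winds $\tau_{T,T'}(y')-\tau_{T,T'}(y)$ times around $p$. Their lifts by $\zeta$ and $\zeta'$ start at the same point, so they end at the same point exactly when $D$ divides this number. Thus $E\cap W^*$ is empty or has the form
\begin{equation}\label{eq:trace}
\{y'\in W^*:\tau_{T,T'}(y')\equiv j\pmod D\}.
\end{equation}
If $p$ lies on a critical cycle, then $\tau_{T,T'}$ takes finitely many values on $W^*$ by Lemma~\ref{lem:spiral}. If not, the sequence $v,f(v),\dots,f^n(v)=p$ visits no critical point twice, so $D$ is at most the product of the local degrees of all critical points of $f$. In both cases there are finitely many sets \eqref{eq:trace}.
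\end{proof}

\begin{proposition}\label{prop:followers}
The sets $f^n(X\cap\Omega)$, where $n\in\N_0$ and $X$ is an $n$-tile, form a finite family.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the finite family generated from $\mathcal F\cup\{\emptyset\}$ by unions and intersections. Let $Y$ be a tile with level in $[n,n+N]$. By \ref{T4}, a union $B$ of tiles of level at most $n+N$ is also a union of tiles with levels in $[n,n+N]$. So $f^n(Y\cap B)\in\mathcal R$. Since $f^n$ is injective on $Y$, the same holds when $B$ is a finite intersection of such unions.

Put $\Omega_m=\bigcup\XX^m$ and $D_n=\bigcap_{0\le j<n}f^{-j}(\dom F)$, with $D_0=S^2$. Then $\XX^m$ consists of the $m$-tiles contained in $D_m$. We have
\[
f^n(X\cap\Omega)=f^n\Bigl(X\cap\bigcap_{1\le m\le n}\Omega_m\Bigr)\cap\bigcap_{m\in\N}f^n(X\cap\Omega_{n+m}),
\]
and the first set on the right belongs to $\mathcal R$.

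Fix $m\in\N$, and let $r\in\{1,\dots,N\}$ be congruent to $m$ modulo $N$. Each $(n+m)$-tile $Z$ lies in an $(n+r)$-tile $Y$. By \ref{T1}, $Z\mapsto f^n(Z)$ is a bijection from the $(n+m)$-tiles in $Y$ to the $m$-tiles in $f^n(Y)$. Since $D_{n+m}=D_n\cap f^{-n}(D_m)$, we have $Z\in\XX^{n+m}$ if and only if $f^n(Z)\in\XX^m$ and $f^n(Z)\subseteq f^n(Y\cap D_n)$. Also $f^n(X\cap Z)=f^n(X\cap Y)\cap f^n(Z)$. Hence
\[
f^n(X\cap\Omega_{n+m})=\bigcup_Y\Bigl(f^n(X\cap Y)\cap\bigcup\{Z'\in\XX^m:Z'\subseteq f^n(Y\cap D_n)\}\Bigr),
\]
where $Y$ runs over the $(n+r)$-tiles. So the whole sequence $\{f^n(X\cap\Omega_{n+m})\}_{m\in\N}$ is determined by the set of triples $\bigl(r,f^n(X\cap Y),f^n(Y\cap D_n)\bigr)$. This is a subset of the finite set $\{1,\dots,N\}\times\mathcal R\times\mathcal R$.
\end{proof}

\subsection{Tile codings}

\begin{definition}
A \emph{tile coding} of a compact forward invariant set $K$ consists of an edge shift $\Sigma$, a continuous surjection $\pi\colon\Sigma\to K$ with $\pi\circ\sigma=f\circ\pi$, and, for each $n\in\N$ and $u\in\WW_n$, a tile $Y(u)\supseteq\pi[u]$ with level in $[n,n+N]$. We require the map $u\mapsto Y(u)$ on $\WW_n$ to be at most $C$-to-one.
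\end{definition}

Restricting a tile coding to the edge shift of a subgraph gives a tile coding of the image.

\begin{proposition}\label{prop:coding}
The set $\Omega$ has a tile coding. If $\CC$ is invariant, one may use the graph $G_F$ whose vertices are the two $0$-tiles and in which each $T\in\XX^1$ is an edge from the $0$-tile containing $T$ to $f(T)$. Its paths of length $n$ from $X^0_{\co'}$ to $X^0_\co$ correspond bijectively to the $n$-tiles of $F$ of color $\co$ in $X^0_{\co'}$, and $Y(u)$ is the tile corresponding to $u$.
\end{proposition}

\begin{proof}
Let $g=f^N$. Suppose that $T_1,\dots,T_m$ are $N$-tiles with $T_{i+1}\subseteq g(T_i)$. By \ref{T1} and induction,
\[
X(T_1,\dots,T_m)=\{x:g^{i-1}(x)\in T_i\text{ for }1\le i\le m\}
\]
is an $mN$-tile. By \ref{T4}, every $mN$-tile arises from exactly one such sequence. An infinite sequence of this kind determines a single point, the intersection of the nested tiles.

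If $\CC$ is invariant, take $N=1$. Then $X(T_1,\dots,T_m)\in\XX^m$ exactly when all $T_i\in\XX^1$. By K\"onig's lemma, the points determined by the infinite paths of $G_F$ form $\Omega$. This proves the assertions about $G_F$.

In general, define a graph whose vertices are the pairs $(g^m(X),g^m(X\cap\Omega))$, where $m\in\N_0$ and $X$ is an $mN$-tile meeting $\Omega$. By Proposition~\ref{prop:followers} there are finitely many vertices. For a vertex $(X^0,E)$ and each $N$-tile $T\subseteq X^0$ meeting $E$, draw an edge labeled $T$ from $(X^0,E)$ to $(g(T),g(T\cap E))$. The latter is a vertex, since it comes from the tile $X\cap g^{-m}(T)$.

Let $\omega$ be an infinite path starting at $(X^0,E)$ with labels $T_1,T_2,\dots$, and let $\pi_0(\omega)$ be the point that these labels determine. The second coordinate of the vertex reached after $m$ steps is $g^m(E\cap X(T_1,\dots,T_m))$, and it is non-empty. Therefore $\pi_0(\omega)\in E\subseteq\Omega$. Conversely, given $x\in E$, choose an $N$-tile $T\subseteq X^0$ containing $x$, follow its edge, and repeat with $g(x)$. This gives a path $\omega$ with $\pi_0(\omega)=x$. The vertices with $m=0$ show that $\pi_0$ maps onto $\Omega$. Clearly $\pi_0$ is continuous and semiconjugates the shift to $g$.

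Subdivide each edge into $N$ consecutive edges, and let $\Sigma$ be the new edge shift. Its elements are the pairs $(\omega,j)$, where $\omega$ is an old path and $0\le j<N$ records the starting position in the first old edge. Put $\pi(\omega,j)=f^j(\pi_0(\omega))$. Then $\pi$ maps onto $\Omega$ and $\pi\circ\sigma=f\circ\pi$.

A word $u\in\WW_n$ starting at position $j$ passes through $m=\lceil(n+j)/N\rceil$ old edges, with labels $T_1,\dots,T_m$, say. Put $Y(u)=f^j(X(T_1,\dots,T_m))$. This tile contains $\pi[u]$, and its level $mN-j$ lies in $[n,n+N)$. The level determines $j$ and $m$. At most $(\deg f)^j$ tiles of level $mN$ are mapped onto $Y(u)$ by $f^j$, and each determines its labels. The labels and the initial vertex determine the old path. So $u\mapsto Y(u)$ is at most $C$-to-one on $\WW_n$.
\end{proof}

\begin{lemma}\label{lem:coding}
Every tile coding has the following properties.
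\begin{enumerate}
\item The map $\pi$ is H\"older continuous.
\item $M_n(x)\le\card\{u\in\WW_n:x\in Y(u)\}\le C\deg_{f^n}(x)$ for all $x$ and $n$.
\item For each $u\in\WW_n$, at most $C$ words $u'\in\WW_n$ satisfy $Y(u)\cap Y(u')\not\subseteq f^{-n}(\post f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from \ref{T3}. Statement (ii) follows from \ref{T2}, because $\deg_{f^{n+r}}(x)\le(\deg f)^N\deg_{f^n}(x)$ for $0\le r\le N$.

For (iii), fix a point $y_E\in E\setminus\post f$ in each $E\in\mathcal F$ that is not contained in $\post f$. If $u'$ is as in (iii), then $E=f^n(Y(u)\cap Y(u'))$ is such a set, and $Y(u')$ contains $(f^n|_{Y(u)})^{-1}(y_E)$. The local degree of $f^n$ at this point is $1$. Now apply (ii) and Lemma~\ref{lem:finite}.
\end{proof}

\section{Uniqueness of the equilibrium states}\label{sec:uniqueness}

\subsection{Basic sets}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (v)]
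Take a tile coding of $\Omega$. Let $\Sigma_1,\dots,\Sigma_s$ be the edge shifts of the strongly connected components of its graph that contain an edge. Each $\pi(\Sigma_i)$ is transitive. Every infinite path eventually stays in one component, so every orbit in $\Omega$ eventually enters some $\pi(\Sigma_i)$. It follows that each transitive subset of $\Omega$ lies in some $\pi(\Sigma_i)$. It also follows that each ergodic measure gives positive, and hence full, mass to some $\pi(\Sigma_i)$. Thus the basic sets are the maximal ones among the sets $\pi(\Sigma_i)$, and (i) holds.

If $\CC$ is invariant, use the graph $G_F$. It has two vertices, so $s\le2$. It is strongly connected if $F$ is irreducible, and has period $1$ if $F$ is primitive. This gives (v).
\end{proof}

From now until the end of Section~\ref{sec:ldp}, $K$ denotes a basic set. By the proof above, $K$ has a tile coding $\pi\colon\Sigma\to K$ with $\Sigma$ irreducible. We fix one, using $G_F$ when $\CC$ is invariant and $F$ is irreducible, and we let $q$ be its period. Note that a finite basic set is a single periodic orbit.

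For $\psi\in C(S^2)$ put $\widetilde P(\psi)=P(\sigma,\psi\circ\pi)$. For H\"older continuous $\psi$, let $\nu_\psi$ be the equilibrium state of $\psi\circ\pi$. By Theorem~\ref{thm:bowen} and \ref{T3},
\begin{equation}\label{eq:gibbs}
\nu_\psi[u]\asymp\exp\bigl(S_n\psi(x)-n\widetilde P(\psi)\bigr)\qquad\text{for }u\in\WW_n\text{ and }x\in Y(u).
\end{equation}

\subsection{Entropy of lifts}

For $\mu\in\MM(K,f)$, define
\[
H(\mu)=\sup\{h_\nu(\sigma):\nu\in\MM(\Sigma,\sigma),\ \pi_*\nu=\mu\}.
\]
The entropy map of $\sigma$ is upper semi-continuous on a compact space. Hence the supremum is attained and $H$ is upper semi-continuous.

\begin{lemma}\label{lem:H}
The function $\chi$ of Theorem~\ref{thm:LW} has a constant value $\lambda(O)$ on each critical cycle $O\subseteq K$. If $p\in O$ has period $\ell$, then $0\le\lambda(O)\le\frac1\ell\log\deg_{f^\ell}(p)$. For all $\mu\in\MM(K,f)$,
\[
H(\mu)=h_\mu(f)+\sum_O\lambda(O)\,\mu(O).
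\]
\end{lemma}

\begin{proof}
Deleting the first edge of a word shows that $M_{n+1}(x)\le CM_n(f(x))$. So $\chi\le\chi\circ f$, and $\chi$ is constant on periodic orbits. The bounds follow from Lemma~\ref{lem:coding}~(ii). By the same lemma, $\chi$ vanishes outside the countable set of points whose orbits contain a critical point. Every atom of an invariant probability measure is periodic, and the periodic points of this countable set lie on critical cycles. Thus $\int\chi\dd\mu=\sum_O\lambda(O)\mu(O)$, and Theorem~\ref{thm:LW} applies.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Let $\psi$ be H\"older continuous. Then $\mu_{K,\psi}=\pi_*\nu_\psi$ is the only maximizer of $H(\mu)+\langle\mu,\psi\rangle$, and it is the unique equilibrium state for $f|_K$ and $\psi$. It is ergodic with support $K$. If $K$ is infinite, then $\mu_{K,\psi}$ is non-atomic, and $\widetilde P=P(f|_K,\cdot\,)$ on $C(S^2)$.
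\end{proposition}

\begin{proof}
The maximum of $H(\mu)+\langle\mu,\psi\rangle$ is $\widetilde P(\psi)$. Any maximizer has a lift that is an equilibrium state of $\psi\circ\pi$, so it equals $\pi_*\nu_\psi$. Ergodicity and full support pass from $\nu_\psi$ to this measure. If $K$ is finite, it carries only one invariant measure, and we are done.

Let $K$ be infinite. An ergodic measure with an atom is supported on a periodic orbit, so $\mu_{K,\psi}$ has no atom. By Lemma~\ref{lem:H}, we have $h_\mu(f)\le H(\mu)$ for all $\mu$, with equality at $\mu_{K,\psi}$. Hence $\mu_{K,\psi}$ is also the only maximizer of $h_\mu(f)+\langle\mu,\psi\rangle$, and $P(f|_K,\psi)=\widetilde P(\psi)$. This equality extends to $C(S^2)$ by density.
\end{proof}

This proves Theorem~\ref{thm:main}~(ii), apart from forward quasi-invariance, which is treated in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
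By (i), $P(f|_\Omega,\phi)=\max_iP(f|_{K_i},\phi)$. By Proposition~\ref{prop:unique}, the ergodic equilibrium states are the $\mu_{K_i,\phi}$ for which this maximum is attained. They are distinct because their supports are. Ergodic decomposition gives the first assertion.

Suppose that $k\ge2$, and let $\psi_i$ be the distance to $\bigcup_{j\ne i}K_j$. By maximality, a point with dense orbit in $K_i$ lies in no other basic set, so $\psi_i$ does not vanish identically on $K_i$. Since $K_i$ carries an invariant measure of full support, $P(f|_{K_i},t\psi_i)\to+\infty$ as $t\to+\infty$. Choose $t_i\ge0$ with $P(f|_{K_i},t_i\psi_i)=P(f|_\Omega,0)$. The Lipschitz potential $\sum_it_i\psi_i$ then has the same pressure on all basic sets.
\end{proof}

\section{Ergodic properties}\label{sec:ergodic}

The remaining assertions of Theorem~\ref{thm:main} are trivial for a periodic orbit, with the one-point system counted as Bernoulli. So let $K$ be infinite, and write $\nu=\nu_\phi$ and $\mu=\mu_{K,\phi}$. The next lemma does not require tile boundaries to be null sets.

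\begin{lemma}\label{lem:null}
We have $\mu(\pi[u])\le C\nu[u]$ for all words $u$. Consequently, $\pi$ maps $\nu$-null sets to $\mu$-null sets.
\end{lemma}

\begin{proof}
Let $u\in\WW_n$. The finite set $f^{-n}(\post f)$ is $\mu$-null. Hence $\mu(\pi[u])\le\sum\nu[u']$, where $u'$ runs over the at most $C$ words in Lemma~\ref{lem:coding}~(iii). For each of them, \eqref{eq:gibbs} at a point of $Y(u)\cap Y(u')$ gives $\nu[u']\asymp\nu[u]$. For the last assertion, cover a null set by cylinders of arbitrarily small total measure.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By \eqref{eq:gibbs}, $\nu(\sigma[u])\le C\nu[u]$, so $\sigma$ maps null sets to null sets. If $A\subseteq K$ is $\mu$-null, then $f(A)=\pi(\sigma(\pi^{-1}(A)))$ is $\mu$-null by Lemma~\ref{lem:null}. This completes (ii).

If $\mu$ is mixing, then $f|_K$ is topologically mixing, because $\mu$ has full support. Conversely, assume topological mixing. The compact sets $\pi(\Sigma^{(j)})$ cover $K$, so one of them, say $\pi(\Sigma^{(0)})$, has non-empty interior in $K$. It is forward invariant under $f^q$, so it is dense and therefore equal to $K$.

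Put $\mu^{(0)}=\pi_*\nu^{(0)}$. If $A\subseteq K$ and $\mu^{(0)}(A)=0$, then $A$ is the image of the $\nu$-null set $\Sigma^{(0)}\cap\pi^{-1}(A)$, and so $\mu(A)=0$. Thus $\mu\ll\mu^{(0)}$. Both measures are $f^q$-invariant and $\mu^{(0)}$ is ergodic for $f^q$, whence $\mu=\mu^{(0)}$. So $(K,f^q,\mu)$ is a H\"older continuous factor of $(\Sigma^{(0)},\sigma^q,\nu^{(0)})$, to which Theorem~\ref{thm:bowen} applies.

Exactness passes to factors, and $f$ and $f^q$ have the same tail $\sigma$-algebra. So $\mu$ is exact, and hence mixing. Factors and roots of Bernoulli automorphisms are Bernoulli \cite{Or74}, which settles the natural extension. Finally, for H\"older continuous $\psi_1$ and $\psi_2$, apply the decay of correlations for $\sigma^q$ to the pairs $\psi_1\circ\pi$ and $\psi_2\circ\pi\circ\sigma^j$, where $0\le j<q$.
\end{proof}

\section{Large deviation principles and equidistribution}\label{sec:ldp}

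\subsection{Regularization of the entropy}

The entropy map is affine and bounded, so $\overline h_K$ is concave and bounded. Extend $\overline h_K$ by $-\infty$ outside $\MM(K,f)$. For each $\psi\in C(S^2)$, the maximum of $\overline h_K(\mu)+\langle\mu,\psi\rangle$ is $P(f|_K,\psi)$. The Fenchel--Moreau theorem gives
\begin{equation}\label{eq:dual}
\overline h_K(\mu)=\inf\{P(f|_K,\psi)-\langle\mu,\psi\rangle:\psi\in C(S^2)\}\qquad\text{for }\mu\in\PP(S^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The function $H$ is upper semi-continuous and, by Lemma~\ref{lem:H}, affine. So it satisfies \eqref{eq:dual} with $\widetilde P$ in place of $P(f|_K,\cdot\,)$. The two pressures agree by Proposition~\ref{prop:unique}. Hence $\overline h_K=H$, and Lemma~\ref{lem:H} gives \eqref{eq:hbar} with the stated bounds.

Let $\CC$ be invariant and $F$ irreducible, and let $p\in O$ have period $\ell$. Cut an infinite path in $G_F$ into blocks of length $\ell$, each of which corresponds to a tile in $\XX^\ell$. The path lies in $\pi^{-1}(p)$ if and only if all these tiles contain $p$. So $(\pi^{-1}(p),\sigma^\ell)$ is the edge shift of a graph with adjacency matrix $\Deg_{F^\ell}(p)$. Its entropy $\ell\chi(p)$ is the logarithm of the spectral radius of this matrix.

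Finally, given any expanding Thurston map $f$, choose a periodic curve and take $F=f$. Then $K=S^2$ is a basic set. The compact sets $\pi[u]$, $u\in\WW_n$, that contain a point $p$ cover a neighborhood of $p$ in $S^2$, and $f^n$ is injective on each of them. Hence $M_n(p)\ge\deg_{f^n}(p)$. So $\lambda(O)$ attains its upper bound, which is the average of $\log\deg_f$ over $O$. An invariant measure gives no mass to non-periodic critical points and equal mass to the points of a cycle. This yields \eqref{eq:hbarsphere}.
\end{proof}

\subsection{Characterizations of pressures}

\begin{proposition}\label{prop:sums}
Let $K$ be infinite and $\psi$ H\"older continuous. Let $A_n$ be the set of preimages in case (b), or of periodic points in case (c), of Theorem~\ref{thm:ldp}, with $n$ restricted as stated there. Then for large $n$,
\[
\sum_{y\in A_n}e^{S_n\psi(y)}\asymp e^{n\widetilde P(\psi)}.
\]
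\end{proposition}

\begin{proof}
For large $n$, each tile $Y(u)$ with $u\in\WW_n$ contains at most one point of $A_n$, by \ref{T1} in case (b) and by \ref{T5} in case (c). Summing \eqref{eq:gibbs} over $\WW_n$ gives the upper bound.

For a vertex $o$, let $E_o$ be the image under $\pi$ of the set of paths starting at $o$. If $w\in\WW_n$ ends at $o$, then $f^n$ maps $\pi[w]$ bijectively onto $E_o$. We first choose, for each large $n$ under consideration, a vertex $o_n$ and a word $v_n$ of bounded length with two properties:
\begin{itemize}
\item the paths from the initial vertex of $v_n$ to $o_n$ have length congruent to $n$ modulo $q$;
\item if $w\in\WW_n$ begins with $v_n$ and ends at $o_n$, then $\pi[w]$ meets $A_n$.
\end{itemize}
In case (b), choose $o_n$ with $x_n\in E_{o_n}$, and let $v_n$ be an edge starting in the appropriate class. In case (c), the second property holds as soon as $\pi[v_n]\subseteq E_{o_n}$. Indeed, the inverse of $f^n|_{\pi[w]}$ is then a contraction of $E_{o_n}$ into itself by \ref{T5}, so it has a fixed point. If $q$ divides $n$, take any $o_n$ and an edge $v_n$ starting there. If $f|_K$ is topologically mixing, fix $o_n=o$ such that $E_o$ has non-empty interior in $K$. We saw in Section~\ref{sec:ergodic} that one class $\Sigma^{(j)}$ is mapped onto $K$. Since $f(K)=K$, they all are. So each class contains a cylinder that $\pi$ maps into $E_o$, and one of these $q$ words serves as $v_n$.

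Since $K$ is infinite, there is a word $v_*$ with $\pi[v_*]\cap\post f=\emptyset$. Fix a large integer $L$, independent of $n$. Each $u\in\WW_{n-L}$ extends to a word $w=v'uv''\in\WW_n$ that ends at $o_n$, where $v'$ begins with $v_n$ and $v''$ contains $v_*$. To see this, first use connecting paths of bounded length. The missing length is then a large multiple of $q$, and we supply it by a closed path at $o_n$.

Pick $y(u)\in\pi[w]\cap A_n$, and put $z=f^{|v'|}(y(u))\in\pi[u]$. The forward orbit of $f^{n-L}(z)$ meets $\pi[v_*]$, so $f^{n-L}(z)\notin\post f$ and $\deg_{f^{n-L}}(z)=1$. Since $|v'|\le L$, Lemma~\ref{lem:coding}~(ii) shows that $u\mapsto y(u)$ is at most $C$-to-one. Moreover $|S_n\psi(y(u))-S_{n-L}\psi(z)|\le L\|\psi\|_\infty$. Summing \eqref{eq:gibbs} over $\WW_{n-L}$ gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:mgf}
For each sequence $\{m_n\}$ in Theorem~\ref{thm:ldp} and each $\psi\in C(S^2)$,
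\[
\lim_{n\to\infty}\frac1n\log\int e^{S_n\psi}\dd m_n=P(f|_K,\phi+\psi)-P(f|_K,\phi).
\]
\end{proposition}

\begin{proof}
The terms of the sequence and the right side are $1$-Lipschitz in $\psi$, so we may assume that $\psi$ is H\"older continuous. The difference $\widetilde P-P(f|_K,\cdot\,)$ is constant: it is $0$ if $K$ is infinite, and it is the topological entropy of $\sigma$ if $K$ is a periodic orbit. So the right side equals $\widetilde P(\phi+\psi)-\widetilde P(\phi)$.

In case (a), pick $x_u\in\pi[u]$ for each $u\in\WW_n$. By \ref{T3} and \eqref{eq:gibbs},
\[
\int e^{S_n\psi}\dd m_n\asymp\sum_{u\in\WW_n}\nu_\phi[u]\,e^{S_n\psi(x_u)}\asymp e^{n(\widetilde P(\phi+\psi)-\widetilde P(\phi))}\sum_{u\in\WW_n}\nu_{\phi+\psi}[u],
\]
and the last sum is $1$.

Cases (b) and (c) are immediate if $K$ is a periodic orbit, whose length then divides $q$. Otherwise they follow from Proposition~\ref{prop:sums}, applied to $\phi+\psi$ and to $\phi$.

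In case (d), let $\varphi$ be $\phi$ or $\phi+\psi$. Each $n$-tile of $F$ of color $\co_n$ contains exactly one preimage of $x_n$. By Proposition~\ref{prop:coding} and \eqref{eq:gibbs},
\[
\sum_{y\in F^{-n}(x_n)}\deg_{\co_n}(F^n,y)\,e^{S_n\varphi(y)}\asymp e^{n\widetilde P(\varphi)}\sum_{u\in\WW_n\text{ ending at }X^0_{\co_n}}\nu_\varphi[u].
\]
By invariance, the last sum is the measure of the set of paths starting at $X^0_{\co_n}$, which is one of two positive constants. Taking the quotient finishes the proof.
\end{proof}

\subsection{Proof of the large deviation principles}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Apply Theorem~\ref{thm:kifer} to $X=S^2$ and $\xi_n=(V_n)_*m_n$. By Proposition~\ref{prop:mgf}, $Q(\psi)=P(f|_K,\phi+\psi)-P(f|_K,\phi)$. By \eqref{eq:dual}, the associated function $I$ is the one in the statement.

The equation $Q(\psi)=\langle\mu,\psi\rangle-I(\mu)$ says that $\mu\in\MM(K,f)$ maximizes $\overline h_K(\mu)+\langle\mu,\phi+\psi\rangle$. For H\"older continuous $\psi$, its only solution is $\mu_{K,\phi+\psi}$. This is trivial if $K$ is finite, and otherwise it follows from $\overline h_K=H$ and Proposition~\ref{prop:unique}. So the large deviation principle holds, and the case $\psi=0$ identifies the zero of $I$.

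By compactness and lower semi-continuity, $I$ has a positive infimum outside any open neighborhood of $\mu_{K,\phi}$. The upper bound then gives $\xi_n\to\delta_{\mu_{K,\phi}}$. Hence the barycenters $\int V_n\dd m_n$ converge to $\mu_{K,\phi}$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The Assumptions of Section~\ref{sec:assumptions} are no longer in force.

\subsection{Subsystems of Latt\`es maps}

Let $\Gamma$ be the group of maps $z\mapsto\pm z+2m$ of $\R^2$ with $m\in\Z^2$, and let $\Theta\colon\R^2\to S^2=\R^2/\Gamma$ be the quotient map. Let $A$ be an integer matrix that is conjugate to multiplication by a complex number of modulus greater than $1$. It induces a Latt\`es map $f$ with $f\circ\Theta=\Theta\circ A$. This is an expanding Thurston map, rational for a suitable complex structure, and $\post f=\Theta(\Z^2)$; see \cite[Chapter~3]{BM17}.

The rectangle $R=[0,1]\times[-1,1]$ is a fundamental domain, and we identify $\inte R$ with its image in $S^2$. The set $\Theta(\partial R)$ is an arc from $\Theta(0,0)$ to $\Theta(1,0)$ that contains $\post f$. Let $\beta\colon[0,1]\to(-1,1)$ be continuous with $\beta(0)=\beta(1)=0$. Its graph closes this arc up to a Jordan curve $\CC$. The $0$-tiles are the homeomorphic images of
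\[
R_\wh=\{(x,y)\in R:y\ge\beta(x)\},\qquad R_\bl=\{(x,y)\in R:y\le\beta(x)\}.
\]

Let $\mathcal A$ be a finite alphabet. For each $i\in\mathcal A$, choose a set $Q_i\in\{R_\wh,R_\bl,R\}$ and a map $g_i=A^{-1}\circ\gamma_i$ with $\gamma_i\in\Gamma$, so that the sets $g_i(R)$ are pairwise disjoint and lie in $\inte R$. Since $f\circ g_i=\Theta$ on $R$, each $g_i(R_\co)$ is a $1$-tile of color $\co$. Let $F$ be the subsystem with $\dom F=\bigcup_ig_i(Q_i)$.

For a word $u=u_1\cdots u_n$, write $g_u=g_{u_1}\circ\dots\circ g_{u_n}$; the empty word gives the identity. For $\omega\in\mathcal A^\N$, let $x_\omega$ be the point common to all $g_{\omega_1\cdots\omega_n}(R)$. The map $\omega\mapsto x_\omega$ conjugates the shift to the restriction of $f$ to its image. Call a pair $(u,\co)$ \emph{admissible} if
\[
g_{u_{j+1}\cdots u_n}(R_\co)\subseteq Q_{u_j}\qquad\text{for }1\le j\le n.
\]

\begin{lemma}\label{lem:model}
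The $n$-tiles of $F$ of color $\co$ are the sets $g_u(R_\co)$ with $|u|=n$ and $(u,\co)$ admissible. The set $\Omega$ consists of the points $x_\omega$ such that for each $n\in\N$ there is a color $\co$ with $(\omega_1\cdots\omega_n,\co)$ admissible and $x_{\sigma^n\omega}\in R_\co$.
\end{lemma}

\begin{proof}
Admissible pairs give tiles of $F$ by \ref{T1}. Conversely, let $X\in\XX^n$ have color $\co$. For $1\le j\le n$, the connected set $f^{j-1}(X)$ lies in a single set $g_{u_j}(Q_{u_j})$. Then $f^{n-1}(X)=g_{u_n}(R_\co)$. For $j<n$ we have $f^j(X)\subseteq\inte R$, so $f^{j-1}(X)=g_{u_j}(f^j(X))$. Thus $X=g_u(R_\co)$ and $(u,\co)$ is admissible. The second assertion follows because the sets $g_u(R)$ with $|u|=n$ are pairwise disjoint.
\end{proof}

\subsection{A curve of period two}

\begin{proof}[Proof of Theorem~\ref{thm:counter} (i)]
Take $\beta=0$ and $A=k\left(\begin{smallmatrix}1&-1\\3&-1\end{smallmatrix}\right)$, where $k\in\N$ is large. Then $A^2=-2k^2\,\mathrm{Id}$. So $A$ induces a Latt\`es map, and $f^2(\CC)\subseteq\CC$ because $\Theta^{-1}(\CC)$ is the integer grid.

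The parallelograms $A^{-1}(\gamma(R))$, $\gamma\in\Gamma$, cover the plane and have diameter $O(1/k)$. For each pair of colors, introduce a letter $t_{\co\co'}$ with $Q_{t_{\co\co'}}=R_\co$ and $g_{t_{\co\co'}}(R)\subseteq\inte R_{\co'}$. Place these four parallelograms near four fixed distinct points off the horizontal axis.

Add two letters $r_1,r_2$ with $Q_{r_i}=R$ and $g_{r_i}(z)=A^{-1}(z+2(j_i,3j_i+1))$, where $j_i=\lfloor ik/6\rfloor$. For $t\in\R$,
\[
g_{r_i}\bigl((\tfrac23,0)+t(1,3)\bigr)=\bigl((2j_i+\tfrac23+t)/k,\,0\bigr).
\]
So $g_{r_i}(R)$ is near $(i/3,0)$, and the six parallelograms are disjoint for large $k$. Moreover, the horizontal axis meets the interiors of both $g_{r_i}(R_\wh)$ and $g_{r_i}(R_\bl)$. Hence neither of these lies in $R_\wh$ or in $R_\bl$.

Let $x_\omega\in\Omega$ and $\omega_j=t_{\co\co'}$. Lemma~\ref{lem:model} with $n=j+1$ forces $\omega_{j+1}\in\{t_{\bl\co},t_{\wh\co}\}$. Let $Y_1$ be the irreducible shift of finite type on the four letters $t_{\co\co'}$ given by this rule, and let $Y_2=\{r_1,r_2\}^\N$. By Lemma~\ref{lem:model}, both code subsets of $\Omega$, and every orbit in $\Omega$ eventually enters one of these. Each has entropy $\log2$ and a unique measure of maximal entropy. So $F|_\Omega$ has exactly two ergodic measures of maximal entropy.

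Finally, the words of $Y_1$ give tiles of $F$ of every positive level and either color in the interior of either $0$-tile. So $F$ is strongly primitive.
\end{proof}

\subsection{A topologically mixing example}

We now use the curve to encode a subshift. This is in the spirit of the realization of subshifts by maps with holes in \cite{BKT11}. Take $A=9\,\mathrm{Id}$, $\mathcal A=\{a,r,s\}$, $Q_a=R_\bl$, $Q_r=Q_s=R$, and
\[
g_a(x,y)=\Bigl(\frac{x+2}9,\frac y9\Bigr),\qquad g_r(x,y)=\Bigl(\frac{x+4}9,\frac y9\Bigr),\qquad g_s(x,y)=\Bigl(\frac{8-x}9,-\frac y9\Bigr).
\]
The rectangles $g_i(R)$ lie over $J_a=[\frac29,\frac39]$, $J_r=[\frac49,\frac59]$, and $J_s=[\frac79,\frac89]$. All points $x_\omega$ lie on the horizontal axis, and we regard them as real numbers.

\begin{proposition}\label{prop:universal}
Let $Y\subseteq\{a,r,s\}^\N$ be a non-empty subshift in which every $a$ is followed by $sr$, and suppose that $r\omega,s\omega\in Y$ whenever $\omega\in Y$. Then for a suitable $C^\infty$ function $\beta$, the subsystem $F$ is strongly primitive and $\Omega=\{x_\omega:\omega\in Y\}$.
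\end{proposition}

\begin{proof}
The set $Z=\{\omega:as\omega\in Y\}$ is a closed subset of the cylinder $[r]$. Every closed subset of $\R$ is the zero set of a non-negative smooth function. So we can choose a smooth $\beta$, vanishing at $0$ and $1$, such that
\begin{itemize}
\item $|\beta|\le9^{-2}$ everywhere, $\beta=9^{-2}$ on $J_s$, and $|\beta|<9^{-3}$ on $J_a\cup J_r$;
\item $\beta(x_\omega)$ is negative for $\omega\in[ass]$, zero for $\omega\in Z$, and positive for all other $\omega$.
\end{itemize}
The set $g_s(R_\wh)$ lies over $J_s$ at heights at most $9^{-3}$. The sets $g_s(R_\bl)$, $g_a(R_\wh)$, and $g_r(R_\wh)$ reach the height $9^{-1}$. The sets $g_a(R_\bl)$ and $g_r(R_\bl)$ reach the height $9^{-3}$. Therefore
\begin{equation}\label{eq:one}
g_i(R_\co)\subseteq R_\bl\quad\text{if and only if}\quad(i,\co)=(s,\wh).
\end{equation}
In addition, for every letter $i$,
\begin{equation}\label{eq:two}
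g_{si}(R)\subseteq J_s\times[-9^{-2},9^{-2}]\subseteq R_\bl .
\end{equation}

Let $x_\omega\in\Omega$ and $\omega_j=a$. By Lemma~\ref{lem:model} with $n=j+1$ and by \eqref{eq:one}, we have $\omega_{j+1}=s$ and $x_{\sigma^{j+1}\omega}\in R_\wh$. The latter means that $\sigma^{j+1}\omega\in Z\cup[ass]$. In particular $\omega_{j+2}\ne s$. As this holds for every such $j$, the word $ass$ never occurs in $\omega$. Hence $\sigma^{j+1}\omega\in Z$, that is, $\sigma^{j-1}\omega\in Y$. Applying this to the first $a$ in $\omega$ gives $\omega\in Y$. If $\omega$ contains no $a$, then $\omega\in Y$ because $Y$ is closed and stable under prefixing $r$ and $s$.

Conversely, let $\omega\in Y$ and $n\in\N$. If $n\ge2$ and $\omega_{n-1}=a$, then $\sigma^n\omega\in Z$, and we take $\co=\wh$. Otherwise we take $\co=\bl$, noting that $\sigma^n\omega\notin[ass]$. In both cases $x_{\sigma^n\omega}\in R_\co$. Admissibility needs checking only at indices $j$ with $\omega_j=a$. It holds for $j=n$ because then $\co=\bl$, for $j=n-1$ by \eqref{eq:one}, and for $j\le n-2$ by \eqref{eq:two}. So $x_\omega\in\Omega$.

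For $n\ge3$ and either color, the pairs $(s^n,\co)$ and $(as^{n-1},\co)$ are admissible, the second by \eqref{eq:two}. As $n\to\infty$, their tiles shrink to $x_{s^\infty}\in\inte R_\bl$ and $x_{as^\infty}\in\inte R_\wh$, respectively. So $F$ is strongly primitive.
\end{proof}

It remains to choose $Y$. We use the familiar device of joining words by long spacers; compare \cite{Ha13,KLW15}.

\begin{proof}[Proof of Theorem~\ref{thm:counter} (ii)]
Let $S\subseteq\{0,1\}^\N$ be the subshift of balanced sequences. It has zero entropy and contains all Sturmian subshifts \cite[Chapter~2]{Lo02}, so it has uncountably many ergodic measures.

Let $\mathcal D=\{r,s\}^3\cup\{asr\}$ and $M=8^6+1$. Since $2M\le9^6$, there is an injection of $\{0,1\}\times\{1,\dots,M\}$ into $\mathcal D^6$. Substituting letter by letter conjugates the shift on $S\times\{1,\dots,M\}^\N$ to $\sigma^{18}$ on a compact set $W_0\subseteq\{a,r,s\}^\N$. The subshift $W=\bigcup_{j=0}^{17}\sigma^j(W_0)$ has entropy $\frac1{18}\log M>\log2$.

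For an ergodic measure $\eta$ on $S$, the product of $\eta$ with the uniform Bernoulli measure is ergodic and has entropy $\log M$. Let $m_\eta$ be the corresponding measure on $W_0$. Then $\frac1{18}\sum_{j=0}^{17}\sigma^j_*m_\eta$ is an ergodic measure of maximal entropy on $W$. It has at most $18$ ergodic components for $\sigma^{18}$, one of which is $m_\eta$. Hence $W$ has uncountably many ergodic measures of maximal entropy.

Let $\mathcal L$ be the set of words occurring in $W'=W\cup\{r,s\}^\N$. It contains all three letters. Let $Y$ be the set of sequences in which every $a$ is followed by $sr$, and in which every subword $u$ that begins and ends with $a$ is a concatenation of at most $\sqrt{|u|}$ words from $\mathcal L$. Then $Y$ is a subshift that contains $W'$ and satisfies the hypotheses of Proposition~\ref{prop:universal}.

Let $u$ and $v$ be words of $Y$, lengthened if necessary so that neither ends with $a$ or $as$. Then $ur^nvr^\infty\in Y$ whenever $\sqrt n\ge|u|+|v|+1$. So $Y$ is topologically mixing.

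We claim that every ergodic measure $m$ on $Y$ is carried by $W'$. This is clear if $m[a]=0$. Otherwise choose a generic point for $m$ in $[a]$. It has arbitrarily long prefixes $u$ that end with $a$. Each occurrence in $u$ of a word $v\notin\mathcal L$ must cross a cut in the decomposition of $u$, so there are at most $|v|\sqrt{|u|}$ occurrences. Hence $m[v]=0$, which proves the claim.

So $Y$ and $W$ have the same entropy and the same measures of maximal entropy. By Proposition~\ref{prop:universal}, $Y$ is conjugate to $F|_\Omega$ for a strongly primitive subsystem $F$.
\end{proof}

\end{document}
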